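\documentclass[12pt,a4paper]{amsart}
\usepackage[hmargin=30mm,vmargin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{alphthm}{Theorem}
\renewcommand{\thealphthm}{\Alph{alphthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{qu}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\act}{\curvearrowright}
\newcommand{\sm}{\smallsetminus}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cut}{\operatorname{cut}}
\newcommand{\dd}{\mathrm d}

\begin{document}

\title[Small domains and global expansion]{Small domains of expansion and global expansion for strongly ergodic actions}
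\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We strengthen the structure theorem of Li, Vigolo and Zhang for strongly ergodic actions. On a non-atomic space, we show that a single finite subset of the group has domains of expansion of arbitrarily small measure. As a consequence, the full group of every strongly ergodic probability-measure-preserving action on a standard space contains two elements with a spectral gap. We also prove that an action of a finitely generated group is strongly ergodic if and only if it is expanding on the whole space for some equivalent probability measure, and we find the sharp bound on the Radon--Nikodym derivatives of this measure.
\end{abstract}

\maketitle
\noindent\textit{Mathematics Subject Classification (2020): 37A30, 37A20, 37A40.}\\
\textit{Keywords: strong ergodicity; domain of expansion; spectral gap; full group.}

\section{Introduction}

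A measure-class-preserving action $\Gamma\act(X,\nu)$ on a probability space is \emph{strongly ergodic} if $\nu(A_n)(1-\nu(A_n))\to0$ whenever $\nu(\gamma A_n\triangle A_n)\to 0$ for all $\gamma\in\Gamma$. This property depends only on the measure class, so it also makes sense for $\sigma$-finite measures. Schmidt \cite{Sch81} showed that it is strictly weaker than spectral gap, and several later results describe how much of a gap survives.

Houdayer, Marrakchi and Verraedt \cite[Theorem A]{HMV} found a spectral gap for some finite family in the \emph{full group}, provided that the action preserves a probability measure or is of type III. Marrakchi \cite{Mar} proved that strongly ergodic measure-preserving actions have a local spectral gap in the sense of \cite{BIG}. Li, Vigolo and Zhang \cite[Theorem A]{LVZ} proved that a measure-class-preserving action is strongly ergodic \emph{if and only if} the space is exhausted by domains of expansion. Their structure theorem has since been given a Markovian form \cite{LVZ2} and extended to groupoids \cite{LWZ}.

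These results leave two things uncontrolled. The first is the number of transformations needed to witness expansion. The second is the part of the space lying outside the domain. In this paper we reduce the first to its least possible value and, by changing the measure, remove the second.

\subsection{The structure theorem}
For a finite symmetric set $S\subseteq\Gamma$, write $\partial_SA:=S\cdot A\sm A$. The following notion goes back to \cite{GMP,Vig}.

\begin{defn}
A set $Y\subseteq X$ of positive finite measure is a \emph{domain of $S$-expansion} if there is $c>0$ such that
\[
 \nu(\partial_SA\cap Y)\geq c\,\nu(A)
\]
for every $A\subseteq Y$ with $\nu(A)\leq\frac12\nu(Y)$. It is a \emph{domain of expansion} if this holds for some $S$.
\end{defn}

Our main result is the following.

\begin{alphthm}\label{thm:A}
Let $\rho\colon\Gamma\act(X,\nu)$ be a measure-class-preserving action of a countable group on a standard non-atomic $\sigma$-finite measure space. The following are equivalent:
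\begin{enumerate}[(1)]
\item $\rho$ is strongly ergodic;
\item $X$ is exhausted by a nested family $(Y_t)_{0<t<\nu(X)}$ with $\nu(Y_t)=t$, such that for each $t_0<\nu(X)$ there is a single finite set $S$ for which all the $Y_t$ with $t\leq t_0$ are domains of $S$-expansion;
\item the full group contains an element $T$ and an involution $U$ such that $X$ itself is a domain of $\{T,T^{-1},U\}$-expansion for some probability measure $\mu\sim\nu$.
\end{enumerate}
If $\nu$ is an invariant probability measure, one can take $\mu=\nu$ in $(3)$. If $\Gamma$ is generated by a finite symmetric set $S$, one can use this set for all $t$ in $(2)$, and the above conditions are also equivalent to:
\begin{enumerate}[(1)]
\setcounter{enumi}{3}
\item $X$ itself is a domain of $S$-expansion for some probability measure $\mu\sim\nu$.
\end{enumerate}
\end{alphthm}

\subsection{Small domains and two transformations}
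The substance of condition (2) lies in the range $t\to0$. Small domains of expansion can also be obtained from \cite{LVZ}, but there the finite set is allowed to grow as the domain shrinks. We keep it fixed, with an explicit constant. For measure-preserving actions the statement reads as follows.

\begin{alphthm}\label{thm:B}
Let $\Gamma\act(X,\nu)$ preserve a non-atomic probability measure. Suppose that $\sum_{s\in S}\nu(sA\sm A)\geq b>0$ whenever $\frac13\leq\nu(A)\leq\frac23$. Then for every $0<\epsilon\leq\frac23$ there is $Y\subseteq X$ with $\frac\epsilon3<\nu(Y)\leq\epsilon$ such that
\[
 \sum_{s\in S}\nu\big((sA\cap Y)\sm A\big)\geq\frac{\epsilon b}{7}\,\nu(A)
\]
for every $A\subseteq Y$ with $\nu(A)\leq\frac12\nu(Y)$.
\end{alphthm}

The bound is optimal up to the numerical factor (Remark~\ref{rmk:linear}). The proof minimises the boundary of a partition into small parts. This idea is due to Grabowski, Jard\'on-S\'anchez and Mellick \cite{GJM}, who used it to reprove and extend the theorem of Hutchcroft and Pete \cite{HP} that Kazhdan groups have cost one. Those works use property (T) to construct \emph{some} action with sparse clusters. Here the action is given, property (T) is not assumed, and the conclusion is a lower bound on a Cheeger constant. For expanding subgraphs of finite graphs, see \cite{Kri}.

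All the edges of a very small domain can be stored in one involution. This leads to a precise form of condition (3).

\begin{alphthm}\label{thm:C}
Let $\Gamma\act(X,\nu)$ be a strongly ergodic action on a standard non-atomic probability space. For every aperiodic element $T$ of the full group and every $\epsilon>0$, the full group contains an involution $U$ with $\nu(\operatorname{supp}U)<\epsilon$ such that $X$ is a domain of $\{T,T^{-1},U\}$-expansion for some probability measure $\mu\sim\nu$. If $\nu$ is invariant, one can take $\mu=\nu$, so that the pair $T,U$ has a spectral gap.
\end{alphthm}

In the measure-preserving case, this replaces the finite family of \cite[Theorem A]{HMV} by two elements, one of which is prescribed. It also shows that every strongly ergodic probability-measure-preserving orbit relation contains strongly ergodic subrelations of cost arbitrarily close to one. Neither one transformation nor two involutions can suffice: they generate amenable groups, which have no strongly ergodic actions on such spaces \cite{CFW,Sch80}.

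\subsection{Expansion on the whole space}
We say that a measure $\mu$ has \emph{distortion at most $\Theta$} if $\mu(sA)\leq\Theta\mu(A)$ for every $s\in S$ and $A\subseteq X$. For measures of bounded distortion, expansion is equivalent to a spectral gap inequality in $L^2$ \cite[Theorem 3.2]{HMV}. The next theorem determines how small the distortion in condition (4) can be made.

\begin{alphthm}\label{thm:D}
Let $\Gamma$ be generated by a finite symmetric set $S$, with exponential growth rate $\omega$, and let $\Theta>\omega$. A measure-class-preserving action of $\Gamma$ on a $\sigma$-finite measure space $(X,\nu)$ is strongly ergodic \emph{if and only if} $X$ is a domain of $S$-expansion for some probability measure $\mu\sim\nu$ of distortion at most $\Theta$.

For every infinite $\Gamma$ the statement fails when $\Theta=\omega$. For non-abelian free groups with their standard generators, it fails when $\Theta=\omega$ even among probability-measure-preserving actions.
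\end{alphthm}

Finally, we show that Theorem~\ref{thm:C} cannot be upgraded to a \emph{free} action of $F_2$ with spectral gap (Proposition~\ref{prop:nofree}). We have not been able to decide whether its expansion constant can be made independent of the action (Question~\ref{qu}).

\medskip
\emph{Organisation of the paper.}
Section~\ref{sec:prelim} fixes notation. In Section~\ref{sec:small} we construct small domains and prove Theorem~\ref{thm:B}. Section~\ref{sec:global} contains the proof of Theorem~\ref{thm:D}. In Section~\ref{sec:two} we prove Theorems~\ref{thm:C} and~\ref{thm:A} and discuss their limits.

\section{Preliminaries}\label{sec:prelim}

\subsection{Actions on measure spaces}
Groups are countable, measures are $\sigma$-finite, and actions preserve the measure class. Subsets are measurable and are considered up to null sets. A \emph{domain} is a set of positive finite measure, and $S$ always denotes a finite symmetric subset of $\Gamma$. We repeatedly use that equivalent finite measures have the same sequences of sets with measure tending to zero.

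From \cite[Theorem A]{LVZ} we only need the easy implication: \emph{if $X$ is exhausted by domains of expansion, then the action is strongly ergodic}. In particular, this applies when $X$ itself is such a domain.

\subsection{Edge expansion}
It is convenient to count edges rather than vertices. Define $r_s$ by $\nu(sA)=\int_Ar_s\,\dd\nu$, and set
\[
 e_S(A,B):=\sum_{s\in S}\int_{A\cap s^{-1}B}\min\{1,r_s\}\,\dd\nu .
\]
The measure $\min\{1,r_s\}\nu$ is the infimum of $A\mapsto\nu(A)$ and $A\mapsto\nu(sA)$. The substitution $x\mapsto sx$ therefore gives $e_S(A,B)=e_S(B,A)$. Moreover, $e_S$ is additive in each variable, $e_S(A,B)\leq|S|\nu(A\cap S\cdot B)$, and hence
\begin{equation}\label{eq:edge.vertex}
 e_S(A,Y\sm A)\leq|S|\,\nu(\partial_SA\cap Y)\qquad\text{for }A\subseteq Y.
\end{equation}

\begin{defn}
The \emph{Cheeger constant} and the \emph{bisection constant} of a domain $Y$ are
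\begin{align*}
 h_S(Y)&:=\inf\Big\{\frac{e_S(A,Y\sm A)}{\nu(A)}\Bigm| A\subseteq Y,\ 0<\nu(A)\leq\tfrac12\nu(Y)\Big\},\\
 b_S(Y)&:=\inf\Big\{\frac{e_S(A,Y\sm A)}{\nu(Y)}\Bigm| A\subseteq Y,\ \tfrac13\nu(Y)\leq\nu(A)\leq\tfrac23\nu(Y)\Big\},
\end{align*}
where $\inf\emptyset=\infty$. We call $Y$ an \emph{$S$-core} if $h_S(Y)>0$.
\end{defn}

By \eqref{eq:edge.vertex}, every $S$-core is a domain of $S$-expansion. Note that $Y$ is an $S$-core exactly when $\min\{\nu(A),\nu(Y\sm A)\}\leq Ce_S(A,Y\sm A)$ for some constant $C$ and all $A\subseteq Y$. This property is unchanged if $\nu$ is replaced by an equivalent measure whose density on $Y$ lies between two positive constants. Note also that $b_S(Y)\geq\frac13h_S(Y)$.

\subsection{Full groups}\label{ssec:full}
Let $\rho$ be an ergodic action on a standard non-atomic space. A \emph{partial map} is a Borel bijection $\varphi$ between subsets of $X$ with $\varphi(x)\in\Gamma\cdot x$. Two sets are \emph{equivalent} if a partial map sends one onto the other, and the \emph{full group} $[\rho]$ consists of the partial maps from $X$ onto $X$. We need three standard facts.
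\begin{enumerate}[(F1)]
\item If the measure class contains a $\sigma$-finite invariant measure $m$, then sets of equal $m$-measure are equivalent. If it does not, then any two non-null sets are equivalent \cite{HO}.
\item The group $[\rho]$ contains aperiodic elements \cite{JKL}.
\item If $\nu$ is finite and $\nu(\gamma A_n\triangle A_n)\to0$ for all $\gamma\in\Gamma$, then the same holds for all elements of $[\rho]$.
\end{enumerate}
To see (F3), note that outside a set of arbitrarily small measure an element of $[\rho]$ is pieced together from finitely many elements of $\Gamma$.

\section{Small domains of expansion}\label{sec:small}

The aim of this section is to construct cores of every size. We first find one core, then show how to shrink it, and finally how to enlarge it.

\subsection{Maximal F\o lner sets}
The next lemma is a form of the maximality argument used in \cite{HMV,Mar} and \cite[Section 4.1]{LVZ}. We include the proof because we need the constants.

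\begin{lem}\label{lem:trim}
Let $Q$ be a domain and $\delta>0$. At least one of the following holds:
\begin{enumerate}[(a)]
\item there is $Y\subseteq Q$ with $\nu(Y)>\frac23\nu(Q)$ and $h_S(Y)\geq\delta$;
\item there is $F\subseteq Q$ with $\frac13\nu(Q)\leq\nu(F)\leq\frac23\nu(Q)$ and $e_S(F,Q\sm F)\leq\delta\nu(F)$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider the sets $F\subseteq Q$ with $\nu(F)\leq\frac23\nu(Q)$ and $e_S(F,Q\sm F)\leq\delta\nu(F)$. This family contains $\emptyset$. It is closed under countable increasing unions, because adding a set $D$ to $F$ changes $e_S(F,Q\sm F)$ by at most $|S|\nu(D)$. It therefore has an element $F$ which is maximal up to null sets.

If $\nu(F)\geq\frac13\nu(Q)$ then (b) holds. Otherwise let $Y:=Q\sm F$, and take $A\subseteq Y$ with $0<\nu(A)\leq\frac12\nu(Y)$. Since $\nu(F\cup A)\leq\frac12(\nu(Q)+\nu(F))<\frac23\nu(Q)$, maximality gives
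\[
 \delta\nu(F)+\delta\nu(A)<e_S(F\cup A,Y\sm A)\leq\delta\nu(F)+e_S(A,Y\sm A).
\]
Thus (a) holds.
\end{proof}

\begin{lem}\label{lem:one.core}
A strongly ergodic action admits an $S$-core for some $S$. If $\Gamma$ is finitely generated, $S$ can be any finite symmetric generating set.
\end{lem}

\begin{proof}
Let $\nu'\sim\nu$ be a probability measure, and denote by $e'$ the associated edge count. Choose finite symmetric sets $S_1\subseteq S_2\subseteq\cdots$ whose union generates $\Gamma$, all equal to the given generating set if there is one. We claim that for some $S=S_n$ and some $\beta>0$,
\begin{equation}\label{eq:one.scale}
 e'_S(A,X\sm A)\geq\beta\qquad\text{whenever }\tfrac14\leq\nu'(A)\leq\tfrac23 .
\end{equation}
If not, there are sets $A_n$ with measure in this range and $e'_{S_n}(A_n,X\sm A_n)\to0$. For each $s\in\bigcup_nS_n$ we get $\nu'(A_n\sm s^{-1}A_n)\to0$, and hence $\nu'(sA_n\sm A_n)\to0$. Using $s^{-1}$ as well, we see that $\nu'(sA_n\triangle A_n)\to0$. The elements with this property form a subgroup, so this contradicts strong ergodicity.

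Now take $K$ so large that $Q:=\{K^{-1}\leq\dd\nu/\dd\nu'\leq K\}$ satisfies $\nu'(X\sm Q)<\min\{\frac14,\frac{\beta}{2|S|}\}$. If $F\subseteq Q$ and $\frac13\nu'(Q)\leq\nu'(F)\leq\frac23\nu'(Q)$, then \eqref{eq:one.scale} gives $e'_S(F,Q\sm F)>\frac\beta2$. By Lemma~\ref{lem:trim} with $\delta=\frac\beta2$, the set $Q$ contains an $S$-core for $\nu'$. The two measures are comparable on $Q$, so it is also an $S$-core for $\nu$.
\end{proof}

\subsection{Splitting and merging partitions}
We now come to the main step. Merging the parts of a partition in pairs saves a definite proportion of its boundary. Splitting them again must therefore be expensive, and this forces some part to expand. Theorem~\ref{thm:B} is the measure-preserving case of the following.

\begin{thm}\label{thm:small}
Let $\nu$ be non-atomic, and let $Q$ be a domain with $b:=b_S(Q)>0$. For every $0<\epsilon\leq\frac23$ there is $Y\subseteq Q$ such that
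\[
 \frac\epsilon3\,\nu(Q)<\nu(Y)\leq\epsilon\,\nu(Q)\qquad\text{and}\qquad h_S(Y)\geq\frac{\epsilon b}{7}.
\]
\end{thm}

\begin{proof}
Rescale so that $\nu(Q)=1$. For a finite partition $\cP=\{P_1,\dots,P_n\}$ of $Q$, let $\cut(\cP):=\sum_{i<j}e_S(P_i,P_j)$. Let $J(t)$ be the infimum of $\cut(\cP)$ over the finite partitions whose parts have measure at most $t$. Such partitions exist because $\nu$ is non-atomic, and $J(t)\leq|S|$.

If all the parts have measure at most $\frac\epsilon2\leq\frac13$, some union of parts has measure in $[\frac13,\frac23]$. Hence
\begin{equation}\label{eq:J.lower}
 J(\epsilon/2)\geq b.
\end{equation}

\emph{Merging.} We claim that
\begin{equation}\label{eq:J.merge}
 J(\epsilon)\leq\Big(1-\frac\epsilon5\Big)J(\epsilon/2).
\end{equation}
Take a partition with parts of measure at most $\frac\epsilon2$. As long as two parts have total measure at most $\frac\epsilon2$, merge them; this does not increase the cut. In the resulting partition $\cP$, at most one part has measure $\leq\frac\epsilon4$. The number $n$ of parts therefore satisfies $n<\frac4\epsilon+1<\frac5\epsilon$.

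Add an empty part if $n$ is odd, and choose a perfect matching of the parts uniformly at random. Any two given parts are matched with probability at least $\frac1n>\frac\epsilon5$. Merging the matched pairs gives a partition with parts of measure at most $\epsilon$, whose expected cut is at most $(1-\frac\epsilon5)\cut(\cP)$. This proves \eqref{eq:J.merge}.

\emph{Splitting.} Let $\delta:=\epsilon b/7$, and suppose that there is no $Y$ as in the statement. Take a partition with parts of measure at most $\epsilon$, and let $P$ be a part with $\nu(P)>\frac\epsilon2$. Alternative (a) of Lemma~\ref{lem:trim} cannot hold for $P$, since it would produce such a $Y$. By alternative (b), we can split $P$ into two parts of measure at most $\frac23\nu(P)$ while increasing the cut by at most $\frac23\delta\nu(P)$.

Doing so for every such $P$ increases the cut by at most $\frac23\delta$, and leaves parts of measure at most $\frac23\epsilon$. After a second round, all the parts have measure at most $\max\{\frac12\epsilon,\frac49\epsilon\}=\frac\epsilon2$. Therefore
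\[
 J(\epsilon/2)\leq J(\epsilon)+\tfrac43\delta .
\]
Together with \eqref{eq:J.lower} and \eqref{eq:J.merge}, this gives $\frac15\epsilon b\leq\frac43\delta=\frac4{21}\epsilon b$, a contradiction.
\end{proof}

\begin{rmk}\label{rmk:linear}
The linear dependence on $\epsilon$ cannot be improved. Consider a Bernoulli shift of the free group $F_r$ with its standard symmetric generating set $S$. By Kesten's theorem \cite{Kes}, the averaging operator has norm $\lambda=\sqrt{2r-1}/r$ on functions of mean zero. Choose $r$ so that $\lambda\leq\min\{\epsilon,\frac12\}$. Then $b=b_S(X)\geq\frac29(1-\lambda)|S|\geq\frac19|S|$. On the other hand, cutting any $Y$ with $\nu(Y)\leq\epsilon$ into halves shows that $h_S(Y)\leq(\frac\epsilon2+\lambda)|S|\leq14\epsilon b$.
\end{rmk}

\subsection{Continuous exhaustions}
A core can be enlarged by attaching neighbours.

\begin{lem}\label{lem:grow}
Let $Y$ be an $S$-core, $s\in S$ and $K\geq1$. If $D\subseteq sY\sm Y$ and $r_{s^{-1}}\geq1/K$ on $D$, then $Y\cup D$ is an $S$-core.
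\end{lem}

\begin{proof}
We have $\nu(B)\leq K\nu(s^{-1}B)$ for $B\subseteq D$, so $W:=Y\cup D$ has finite measure. Let $A\subseteq W$ and $E:=e_S(A,W\sm A)$. Replacing $A$ by $W\sm A$ if necessary, assume that $\nu(A\cap Y)\leq\frac12\nu(Y)$. Then $\nu(A\cap Y)\leq E/h_S(Y)$. The points $x\in A\cap D$ with $s^{-1}x\in A$ have measure at most $K\nu(A\cap Y)$, and those with $s^{-1}x\notin A$ have measure at most $KE$. Hence $\nu(A)\leq\big(K+(1+K)/h_S(Y)\big)E$.
\end{proof}

\begin{prop}\label{prop:continuous}
A strongly ergodic action on a non-atomic space satisfies condition $(2)$ of Theorem~\ref{thm:A}. If $\Gamma$ is finitely generated, any finite symmetric generating set can be used for all $t$.
\end{prop}

\begin{proof}
Let $W_0$ be an $S$-core given by Lemma~\ref{lem:one.core}. Repeated use of Theorem~\ref{thm:small} yields $S$-cores $W_0\supseteq W_1\supseteq\cdots$ with $\nu(W_{n+1})\leq\frac12\nu(W_n)$.

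We first interpolate between $W_{n+1}$ and $W_n$. Let $(s_j,K_j)_{j\geq0}$ list each element of $S\times\{1,2,\dots\}$ infinitely often. Set $V_0:=W_{n+1}$ and $V_{j+1}:=V_j\cup D_j$, where
\[
 D_j:=\big\{x\in W_n\sm V_j\bigm| s_j^{-1}x\in V_j,\ r_{s_j^{-1}}(x)\geq1/K_j\big\}.
\]
By Lemma~\ref{lem:grow}, every set between $V_j$ and $V_{j+1}$ is an $S$-core. The union $V:=\bigcup_jV_j$ satisfies $\nu(\partial_SV\cap W_n)=0$, so $V=W_n$ because $W_n$ is an $S$-core. As $\nu$ is non-atomic, each $D_j$ contains a nested family of subsets of all measures between $0$ and $\nu(D_j)$. Adding these to $V_j$ defines $Y_t$ for $\nu(W_{n+1})\leq t<\nu(W_n)$.

For $t\geq\nu(W_0)$ we repeat the construction with $V_0:=W_0$ and with $X$ in place of $W_n$, letting $s_j$ range over a symmetric generating set of $\Gamma$ containing $S$. This time $V$ is invariant, so $V=X$ by ergodicity. All the sets constructed up to stage $j$ are cores for $S\cup\{s_i^{\pm1}\mid i\leq j\}$. If $S$ generates $\Gamma$, we can take every $s_j$ in $S$.
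\end{proof}

\section{Expansion for an equivalent measure}\label{sec:global}

In this section $S$ generates $\Gamma$. We write $|\gamma|$ for the word length, $B_n$ for the ball of radius $n$, and $\omega:=\lim_n|B_n|^{1/n}$.

\subsection{Spreading a core}
We distribute the measure of a core over its translates with exponentially decaying weights, as in the Poincar\'e series of Patterson--Sullivan theory. Expansion is then checked by following geodesics back to the core.

\begin{prop}\label{prop:spread}
Let $\Theta>\omega$. Suppose that $Y$ is an $S'$-core for some finite symmetric $S'\subseteq\Gamma$, and that $\Gamma\cdot Y=X$. Then
\[
 \mu(A):=\sum_{\gamma\in\Gamma}\Theta^{-|\gamma|}\,\nu(Y\cap\gamma^{-1}A)
\]
is a finite measure equivalent to $\nu$, of distortion at most $\Theta$, for which $X$ is a domain of $S$-expansion.
\end{prop}

\begin{proof}
The series $\kappa:=\sum_\gamma\Theta^{-|\gamma|}$ converges, so $\mu$ is finite. It is equivalent to $\nu$ because $\Gamma\cdot Y=X$, and the distortion bound follows from $|s\gamma|\geq|\gamma|-1$. Note also that $\mu\geq\nu$ on $Y$.

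For each $\gamma$ fix a geodesic word $\gamma=s_n\cdots s_1$, and let $\gamma_i:=s_i\cdots s_1$ for $0\leq i<n$. If $y\notin A$ and $\gamma y\in A$, then $\gamma_iy\in\partial_SA$ for the last $i$ with $\gamma_iy\notin A$. Thus
\[
 \nu(Y\cap\gamma^{-1}A)\leq\nu(Y\cap A)+\sum_{i<|\gamma|}\nu(Y\cap\gamma_i^{-1}\partial_SA).
\]
Multiply by $\Theta^{-|\gamma|}$ and sum over $\gamma$. The map $(\gamma,i)\mapsto(\gamma\gamma_i^{-1},\gamma_i)$ is injective and $|\gamma|=|\gamma\gamma_i^{-1}|+|\gamma_i|$, so we obtain
\begin{equation}\label{eq:hardy}
 \mu(A)\leq\kappa\big(\nu(Y\cap A)+\mu(\partial_SA)\big).
\end{equation}

Choose $L$ with $S'\subseteq B_L$. The same observation about geodesics shows that $\partial_{S'}A\subseteq B_L\cdot\partial_SA$, whence
\begin{equation}\label{eq:change.S}
 \mu(\partial_{S'}A)\leq|B_L|\,\Theta^L\mu(\partial_SA).
\end{equation}
If $\nu(Y\cap A)\leq\frac12\nu(Y)$, then \eqref{eq:edge.vertex} gives
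\[
 \nu(Y\cap A)\leq\frac{|S'|}{h_{S'}(Y)}\,\nu(\partial_{S'}A\cap Y)\leq\frac{|S'|}{h_{S'}(Y)}\,\mu(\partial_{S'}A).
\]
Combining this with \eqref{eq:hardy} and \eqref{eq:change.S}, we find a constant $C$, independent of $A$, with $\mu(A)\leq C\mu(\partial_SA)$. If instead $\nu(Y\cap A)>\frac12\nu(Y)$, this bound applies to $X\sm A$. Since $\partial_S(X\sm A)\subseteq S\cdot\partial_SA$, we conclude that in both cases
\[
 \min\{\mu(A),\mu(X\sm A)\}\leq C|S|\Theta\,\mu(\partial_SA).\qedhere
\]
\end{proof}

\begin{rmk}\label{rmk:density}
If $\nu$ is invariant, then $\dd\mu/\dd\nu=\sum_\gamma\Theta^{-|\gamma|}1_{\gamma Y}\leq\kappa$. If moreover finitely many translates of $Y$ cover $X$, this density is also bounded away from zero. In that case $X$ is a domain of $S$-expansion for $\nu$ itself.
\end{rmk}

\subsection{Sharpness of the distortion bound}
The following variation on Schmidt's example \cite{Sch81} shows that an invariant measure need not allow a smaller distortion.

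\begin{exmp}\label{ex:sharp}
Let $\Gamma=F_r$ with $r\geq2$ and $S=\{a_1^{\pm1},\dots,a_r^{\pm1}\}$, so that $\omega=2r-1$. Let $(X_0,\nu_0)$ be a Bernoulli shift of $\Gamma$, which is strongly ergodic. For $n\geq1$ choose a finite quotient $G_n$ of $\Gamma$ into which $B_n$ injects. Choose also disjoint non-null sets $C_n\subseteq X_0$ with $\sum_n|G_n|\nu_0(C_n)<\infty$. Put
\[
 A_n:=C_n\times G_n,\qquad X:=X_0\sqcup\bigsqcup_{n\geq1}A_n,
\]
with the finite measure $\nu$ induced by $\nu_0$ and the counting measures. The group $\Gamma$ acts on $A_n$ by left multiplication in the second coordinate. Let $\tau$ be the involution exchanging $x\in C_n$ with $(x,1)\in A_n$ for every $n$. We define a new measure-preserving action $\rho$ by $\rho(a_1):=a_1\tau$ and $\rho(a_i):=a_i$ for $i>1$.

For $x\in C_n$, this inserts the path $(x,a_1),(x,a_1^2),\dots,(x,1)$ between $x$ and $a_1x$. Inside $\{x\}\times G_n$ only the edge from $1$ to $a_1$ is lost, and this edge lies on a cycle. Hence $\rho(\Gamma)\cdot X_0=X$. Moreover, the original transformations of $X_0$, extended by the identity, belong to $[\rho]$.

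Let $(E_k)$ be an almost invariant sequence for $\rho$. By (F3), the sequence $(E_k\cap X_0)$ is almost invariant for the Bernoulli shift. After replacing some of the $E_k$ by their complements, $\nu(E_k\cap X_0)\to0$. Then $\nu(E_k\cap\rho(\gamma)X_0)\to0$ for every $\gamma$, so $\nu(E_k)\to0$. Thus $\rho$ is strongly ergodic.

Now let $\mu\sim\nu$ be a probability measure of distortion at most $\omega$ for $\rho$. Since $\partial_SA_n=C_n\cup a_1C_n$, we have
\[
 \mu(\partial_SA_n)\leq\omega\big(\mu(C_n\times\{a_1\})+\mu(C_n\times\{1\})\big).
\]
For $1\leq k\leq n$ there are $\omega^k$ reduced words $w$ of length $k$ whose rightmost letter is not $a_1$. The corresponding paths from $1$ avoid the lost edge and have distinct endpoints, and $\mu(C_n\times\{w\})\geq\omega^{-k}\mu(C_n\times\{1\})$. Summing gives $\mu(A_n)\geq n\mu(C_n\times\{1\})$. Starting from $a_1$ and excluding the letter $a_1^{-1}$ gives likewise $\mu(A_n)\geq n\mu(C_n\times\{a_1\})$. Therefore
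\[
 \mu(\partial_SA_n)\leq\frac{2\omega}{n}\,\mu(A_n).
\]
As $\mu(A_n)\to0$, the space $X$ is not a domain of $S$-expansion for $\mu$. By \eqref{eq:change.S}, no other finite set makes it a domain of expansion either.
\end{exmp}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
If the action is strongly ergodic, Lemma~\ref{lem:one.core} provides a core $Y$, and $\Gamma\cdot Y=X$ by ergodicity. We apply Proposition~\ref{prop:spread} and normalise. The converse is the easy implication recalled in Section~\ref{sec:prelim}.

Suppose that $\Gamma$ is infinite, and consider the translation action $\Gamma\act\Gamma$. It is strongly ergodic, since every subsequential pointwise limit of an almost invariant sequence is invariant. A measure of distortion at most $\omega$ satisfies $\mu(\{\gamma\})\geq\omega^{-|\gamma|}\mu(\{1\})$. By submultiplicativity, the sphere of radius $n$ has at least $\omega^n$ elements, so no such measure is a probability measure. The last assertion is Example~\ref{ex:sharp}.
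\end{proof}

\section{Expansion with two transformations}\label{sec:two}

We now combine the two previous sections. Throughout, $X$ is standard and non-atomic.

\subsection{Storing a core in a tower}
Encoding several partial maps on the levels of a tower is a familiar device from the theory of cost \cite{Gab}. It requires the tower to be taller than the number of maps while its base is larger than their domains. Theorem~\ref{thm:small} is what allows us to meet both requirements.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
If the measure class contains a $\sigma$-finite invariant measure, let $m$ be one, taking $m=\nu$ when $\nu$ is invariant. Otherwise let $m:=\nu$. By Lemma~\ref{lem:one.core} and Theorem~\ref{thm:small}, there is a set $S=\{s_1,\dots,s_k\}$ which admits $S$-cores for $m$ of arbitrarily small $m$-measure.

\emph{The tower.} Let $M:=2k+2$, choose an integer $p>1/\epsilon$, and put $N:=pM$. Let $Z$ be maximal, up to null sets, among the sets for which $Z,TZ,\dots,T^{N-1}Z$ are disjoint. Since $T$ is aperiodic, every non-null set has a non-null subset with this property. Maximality thus gives $X=\bigcup_{|j|<N}T^jZ$. The tower splits into $p$ blocks of $M$ consecutive levels, and one of them has $\nu$-measure less than $\epsilon$. Replacing $Z$ by the base of that block, we may assume that
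\[
 \nu(Z\sqcup TZ\sqcup\dots\sqcup T^{M-1}Z)<\epsilon
\]
and that finitely many $T$-translates of $Z$ cover $X$.

\emph{The partial maps.} Choose an $S$-core $Y$ with $m(Y)\leq m(Z)$. By (F1), there is a partition $Z=\bigsqcup_{n\geq0}Z_n$ such that $Z_0$ is equivalent to $Y$ and each $Z_{n+1}$ is equivalent to a subset of $Z_n$. Indeed, if $m$ is invariant, we cut $Z$ into pieces of measure $m(Y)$; when $m(Z)<\infty$, the sequence ends with a possibly smaller piece followed by empty sets. If there is no invariant measure, any partition into non-null sets will do.

Let $\sigma\colon Y\to Z_0$ be a partial map. Let $\varphi_0$ be a partial map which sends a subset of $Z_n$ onto $Z_{n+1}$ for every $n$. For $1\leq l\leq k$, let $\varphi_l:=\sigma s_l\sigma^{-1}$, defined on $\sigma(Y\cap s_l^{-1}Y)$. The domains and ranges of all the $\varphi_l$ lie in $Z$.

\emph{The involution.} Let $U$ exchange $T^{2l}x$ and $T^{2l+1}\varphi_l(x)$ for every $0\leq l\leq k$ and every $x$ in the domain of $\varphi_l$, and let it fix all other points. The levels involved are disjoint, so $U$ is a well-defined involution in the full group, and $\nu(\operatorname{supp}U)<\epsilon$. The pair $T,U$ defines an action of $\Lambda:=\ZZ*\ZZ/2\ZZ$. The elements
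\[
 g_l:=T^{-2l-1}\,U\,T^{2l}\qquad(0\leq l\leq k)
\]
are distinct in $\Lambda$, and $g_l$ agrees with $\varphi_l$ on the domain of the latter.

\emph{Expansion.} Let $m'\sim m$ be equal to $\sigma_*(m|_Y)$ on $Z_0$ and to $m$ elsewhere. Note that $m'=m$ if $m$ is invariant. With $S':=\{g_l^{\pm1}\mid1\leq l\leq k\}$, we have
\[
 e_{S'}(\sigma A,\sigma B)\geq e_S(A,B)\qquad\text{for }A,B\subseteq Y,
\]
where the left-hand side is computed using $m'$ and the right-hand side using $m$. Hence $Z_0$ is an $S'$-core for $\Lambda\act(X,m')$. Since $Z_n\subseteq g_0^nZ_0$ for every $n$, we also have $\Lambda\cdot Z_0=X$. Proposition~\ref{prop:spread}, applied to $\Lambda$ with the generating set $\{T,T^{-1},U\}$, gives the required measure $\mu$.

If $\nu$ is invariant, only finitely many $Z_n$ are non-empty, so finitely many $\Lambda$-translates of $Z_0$ cover $X$. By Remark~\ref{rmk:density} we can then take $\mu=\nu$. For probability-measure-preserving actions, expansion on the whole space is equivalent to spectral gap \cite[Section 7]{Vig}.
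\end{proof}

\begin{rmk}
The Cayley graph of $\Lambda$ is the $3$-regular tree, whose growth rate is $2$. Thus, for any action and any $\Theta>2$, the measure $\mu$ in Theorem~\ref{thm:C} can be chosen to have distortion at most $\Theta$ under $T^{\pm1}$ and $U$.
\end{rmk}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
``$(1)\Rightarrow(2)$'' is Proposition~\ref{prop:continuous}, and ``$(2)\Rightarrow(1)$'' is the easy implication of \cite[Theorem A]{LVZ}.

``$(1)\Rightarrow(3)$'' follows from (F2) and Theorem~\ref{thm:C}, applied to a probability measure equivalent to $\nu$. If (3) holds, then the group generated by $T$ and $U$ acts strongly ergodically, and hence so does $\Gamma$ by (F3).

Finally, ``$(1)\Leftrightarrow(4)$'' follows from Theorem~\ref{thm:D} and the same easy implication.
\end{proof}

\subsection{An obstruction to freeness}
In view of the theorem of Gaboriau and Lyons \cite{GL}, one might hope for two elements of the full group which generate a free action of $F_2$ with spectral gap. This is impossible in general. The proof combines a standard construction of existentially closed actions with the independent colouring of classes used in \cite{HP}.

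\begin{prop}\label{prop:nofree}
Every infinite group $\Gamma$ with property (T) has a strongly ergodic probability-measure-preserving action $\rho$ with the following property. If a finitely generated subgroup $\Lambda\leq[\rho]$ acts essentially freely and strongly ergodically, then $\Lambda$ has property (T).
\end{prop}

\begin{proof}
All actions in this proof are on standard spaces and, except for $\Omega$ below, preserve a probability measure. A \emph{labelling} of a $\Gamma$-space is a measurable map $g$ from it to $\Gamma$. Labellings pull back to extensions, and they form a separable space for the distance $\nu(\{g\neq g'\})$. The \emph{defect} of a set $A$ for $g$ is the measure of $\{x\mid1_A(g(x)\cdot x)\neq1_A(x)\}$. It is a $1$-Lipschitz function of $g$.

We build a tower of ergodic extensions $X_0\leftarrow X_1\leftarrow\cdots$ of a Bernoulli shift $X_0$, fixing a countable dense set of labellings of each $X_n$. A \emph{task} consists of finitely many of the chosen labellings of some $X_n$ and a rational $\eta>0$. We arrange for each task to be treated at some stage $j\geq n$, as follows. If $X_j$ has an ergodic extension containing a set of measure $\frac12$ whose defects for these labellings are all less than $\eta$, let $X_{j+1}$ be such an extension. Otherwise let $X_{j+1}:=X_j$.

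Let $\rho\colon\Gamma\act X$ be the inverse limit. It is essentially free and ergodic, hence strongly ergodic by property (T) \cite{Sch81}. The chosen labellings are dense among those of $X$, and an extension of $X$ is an extension of every $X_j$. Consequently:
\begin{itemize}
\item[$(*)$] if $g_1,\dots,g_k$ are labellings of $X$, and some ergodic extension of $X$ contains a set of measure $\frac12$ with zero defects, then $X$ contains sets of measure $\frac12$ with arbitrarily small defects.
\end{itemize}

Now let $\Lambda$ be as in the statement, with generators $x\mapsto g_i(x)\cdot x$. Let $\Omega_x$ be the set of $\Lambda$-orbits contained in $\Gamma\cdot x$, and let $\Omega:=\{(x,C)\mid C\in\Omega_x\}$. Equip $\Omega$ with the measure obtained by integrating the counting measures on the fibres. The action $\gamma\cdot(x,C):=(\gamma x,C)$ is essentially free and measure-preserving. The section $\{(x,\Lambda\cdot x)\mid x\in X\}$ meets every orbit, and the relation induced on it is the orbit relation of $\Lambda$. In particular, $\Gamma\act\Omega$ is ergodic.

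Suppose that $\Omega$ has infinite measure. Let $X'$ be the space of pairs $(x,\xi)$, where $\xi\in\{\pm1\}^{\Omega_x}$ consists of independent uniform signs, with the action $\gamma\cdot(x,\xi):=(\gamma x,\xi)$. We claim that $X'$ is ergodic. Expand an invariant function $f\in L^2(X')$ as
\[
 f(x,\xi)=\sum_{F\subseteq\Omega_x\text{ finite}}\hat f(x,F)\prod_{C\in F}\xi(C).
\]
The function $(x,C)\mapsto\sum_{F\ni C}|\hat f(x,F)|^2/|F|$ is invariant and integrable on $\Omega$, so it vanishes. Thus $f$ depends only on $x$, and is constant.

The set $\{(x,\xi)\mid\xi(\Lambda\cdot x)=1\}$ has measure $\frac12$ and zero defect for every $g_i$. By $(*)$, this contradicts the strong ergodicity of $\Lambda\act X$. Hence $\Omega$ has finite measure, and the free actions $\Gamma\act\Omega$ and $\Lambda\act X$ are stably orbit equivalent. By Furman's theorems, the two groups are then measure equivalent \cite{Fur2}, and property (T) is an invariant of measure equivalence \cite{Fur1}.
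\end{proof}

\begin{rmk}
For such an action, no two elements of the full group attain Kesten's bound $2\sqrt3$ for the norm of the adjacency operator on functions of mean zero. Indeed, such a pair would act strongly ergodically. Its Schreier graphs would be infinite Ramanujan graphs \cite{DG}, and hence trees \cite{AGV}.
\end{rmk}

The best conceivable gap is therefore not always available. The following weaker form of uniformity is left open by our argument, in which the height of the tower depends on $|S|$.

\begin{qu}\label{qu}
Is there an absolute constant $c>0$ such that the full group of every strongly ergodic probability-measure-preserving action on a standard non-atomic space contains two elements with spectral gap at least $c$?
\end{qu}

\begin{thebibliography}{99}

\bibitem{AGV} M. Ab\'ert, Y. Glasner and B. Vir\'ag, \emph{The measurable Kesten theorem}, Ann. Probab. 44 (2016).

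\bibitem{BIG} R. Boutonnet, A. Ioana and A. Salehi Golsefidy, \emph{Local spectral gap in simple Lie groups and applications}, Invent. Math. 208 (2017).

\bibitem{CFW} A. Connes, J. Feldman and B. Weiss, \emph{An amenable equivalence relation is generated by a single transformation}, Ergodic Theory Dynam. Systems 1 (1981).

\bibitem{DG} A. Dudko and R. Grigorchuk, \emph{On spectra of Koopman, groupoid and quasi-regular representations}, J. Mod. Dyn. 11 (2017).

\bibitem{Fur1} A. Furman, \emph{Gromov's measure equivalence and rigidity of higher rank lattices}, Ann. of Math. 150 (1999).

\bibitem{Fur2} A. Furman, \emph{Orbit equivalence rigidity}, Ann. of Math. 150 (1999).

\bibitem{Gab} D. Gaboriau, \emph{Co\^ut des relations d'\'equivalence et des groupes}, Invent. Math. 139 (2000).

\bibitem{GL} D. Gaboriau and R. Lyons, \emph{A measurable-group-theoretic solution to von Neumann's problem}, Invent. Math. 177 (2009).

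\bibitem{GJM} \L. Grabowski, H. Jard\'on-S\'anchez and S. Mellick, \emph{Unimodular random graphs with Property (T) have cost one}, arXiv:2506.19454.

\bibitem{GMP} \L. Grabowski, A. M\'ath\'e and O. Pikhurko, \emph{Measurable equidecompositions for group actions with an expansion property}, arXiv:1601.02958.

\bibitem{HO} T. Hamachi and M. Osikawa, \emph{Ergodic groups of automorphisms and Krieger's theorems}, Sem. Math. Sci. 3, Keio University, 1981.

\bibitem{HMV} C. Houdayer, A. Marrakchi and P. Verraedt, \emph{Strongly ergodic equivalence relations: spectral gap and type III invariants}, Ergodic Theory Dynam. Systems 39 (2019).

\bibitem{HP} T. Hutchcroft and G. Pete, \emph{Kazhdan groups have cost 1}, Invent. Math. 221 (2020).

\bibitem{JKL} S. Jackson, A. S. Kechris and A. Louveau, \emph{Countable Borel equivalence relations}, J. Math. Log. 2 (2002).

\bibitem{Kes} H. Kesten, \emph{Symmetric random walks on groups}, Trans. Amer. Math. Soc. 92 (1959).

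\bibitem{Kri} M. Krivelevich, \emph{Finding and using expanders in locally sparse graphs}, arXiv:1704.00465.

\bibitem{LVZ} K. Li, F. Vigolo and J. Zhang, \emph{Asymptotic expansion in measure and strong ergodicity}, arXiv:2005.05697.

\bibitem{LVZ2} K. Li, F. Vigolo and J. Zhang, \emph{A Markovian and Roe-algebraic approach to asymptotic expansion in measure}, arXiv:2008.12572.

\bibitem{LWZ} X. Lu, Q. Wang and J. Zhang, \emph{Asymptotic expansion for groupoids and Roe type algebras}, arXiv:2506.16772.

\bibitem{Mar} A. Marrakchi, \emph{Strongly ergodic actions have local spectral gap}, arXiv:1707.00438.

\bibitem{Sch80} K. Schmidt, \emph{Asymptotically invariant sequences and an action of $SL(2,\ZZ)$ on the 2-sphere}, Israel J. Math. 37 (1980).

\bibitem{Sch81} K. Schmidt, \emph{Amenability, Kazhdan's property T, strong ergodicity and invariant means for ergodic group-actions}, Ergodic Theory Dynam. Systems 1 (1981).

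\bibitem{Vig} F. Vigolo, \emph{Measure expanding actions, expanders and warped cones}, Trans. Amer. Math. Soc. 371 (2019).

\end{thebibliography}

\end{document}
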